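\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=purple,urlcolor=blue,linkcolor=purple]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\F}{\mathrm F}
\newcommand{\V}{\mathrm V}
\newcommand{\W}{\mathrm W}
\newcommand{\Hgy}{\mathrm H}
\newcommand{\Cpx}{\mathrm C}
\newcommand{\Weyl}{\mathrm{Weyl}}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}
\DeclareMathOperator{\ad}{ad}

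\title[A short proof of the decomposition theorem]{A short proof of the decomposition theorem for minimal W-algebras in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be a root vector of $\sl_d$. Once $e$ is inverted, the universal affine vertex algebra of $\sl_d$ becomes, at every level, the tensor product of a localised $\beta\gamma$-system and its commutant, and this commutant is the minimal affine W-algebra. This theorem is due to Juillard, who proved it with arc spaces of Slodowy slices and spectral sequences.

We give a short algebraic proof. The tensor decomposition comes from Taylor's formula for the modes of the $\beta\gamma$-system. The commutant is then identified with the W-algebra by two explicit homotopies on BRST complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Decomposition theorems and inverse reduction}

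Let $\g$ be a simple Lie algebra, $f$ a nilpotent element and $k$ a complex number. The \emph{affine W-algebra} $\W^k(\g,f)$ is obtained from the universal affine vertex algebra $\V^k(\g)$ by BRST cohomology \cite{FF90,KRW03}. \emph{Inverse reduction} goes the other way: it embeds $\V^k(\g)$ in the tensor product of $\W^k(\g,f)$ with free fields. Such embeddings were first found for $\sl_2$ \cite{Sem94,Ada19}. In type A they have since been obtained from screening operators \cite{Feh24} and from deformation theory \cite{BN25}.

For $\g=\sl_d$ and $f$ minimal, Juillard \cite{Jui26} showed that the embedding becomes an isomorphism when one root vector is inverted. This is a vertex algebraic version of Losev's decomposition theorem for finite W-algebras \cite{Los10}. His proof, the only one we know, first decomposes an open subset of $\g^\vee$ as the product of a group and the Slodowy slice. It then passes to arc spaces and lifts the result through the Li filtration. The lifting takes one spectral sequence for the cohomology of a pro-unipotent Lie algebra, and another one, with a vanishing theorem on arc spaces, for the BRST complex.

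\subsection{An algebraic approach: the finite case}

The analogous statement for the enveloping algebra is also proved in \cite{Jui26}, and a version up to an involution goes back to Premet \cite{Pre07}. Liu \cite{Liu26} recently gave an elementary proof of it in all types. He writes down a localised Weyl algebra in the localised enveloping algebra, splits it off by Taylor's formula and an integral grading, and recognises its centraliser as the finite W-algebra. Vertex algebras are not treated in his paper.

\subsection{Our contribution}

We show that the affine theorem also has an elementary proof. Let $\g\coloneqq\sl_d$ with $d\geqslant2$, let $x_{i,j}$ be the matrix units, and put
\[ e\coloneqq x_{1,2},\quad h\coloneqq x_{1,1}-x_{2,2},\quad f\coloneqq x_{2,1},\quad H\coloneqq x_{1,1}-\tfrac1d\textstyle\sum_{i=1}^d x_{i,i}. \]
Let $\s$ be the Lie subalgebra spanned by $H$, the $x_{1,j}$ for $j\geqslant2$ and the $x_{i,2}$ for $i\geqslant3$. It is called $\mathfrak k\ltimes\g_{\geqslant1}$ in \cite{Jui26}. We write $\V^k(\g)[e^{-1}]$ for Borisov's localisation, and $\Cpx(\bullet)$ for the BRST complex, so that $\W^k(\g,f)=\Hgy^0(\Cpx(\V^k(\g)))$. Both are recalled below. The following statement is the main result of \cite{Jui26}, Theorem~2 there, with the same maps.

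\begin{main}[Theorems \ref{theorem:decomposition} and \ref{theorem:commutant}] \label{main}
Let $k$ be any complex number, and let $B$ be the commutant of $\V^k(\s)$ in $\V^k(\g)[e^{-1}]$.
\begin{enumerate}
\item The map $v\mapsto[v\otimes1]$ and the localisation map give isomorphisms of graded vertex algebras
\[ B\overset{\sim}{\longrightarrow}\Hgy^0\big(\Cpx(\V^k(\g)[e^{-1}])\big)\overset{\sim}{\longleftarrow}\W^k(\g,f). \]
\item The vertex subalgebras $\V^k(\s)[e^{-1}]$ and $B$ commute, and their inclusions induce an isomorphism
\[ \V^k(\s)[e^{-1}]\otimes B\overset{\sim}{\longrightarrow}\V^k(\g)[e^{-1}]. \]
\end{enumerate}
\end{main}

We prove (2) first, without mentioning the W-algebra. The algebra $\V^k(\s)[e^{-1}]$ contains a $\beta\gamma$-system $\Weyl_{d-1}$ whose $\gamma$'s are the currents $x_{1,j}$, and Taylor's formula splits it off. After this, $\V^k(\g)$ and $\Weyl_{d-1}\otimes B$ are two vertex algebras with the same localisation. Localising does not change BRST cohomology, because $e_{(-1)}$ is homotopic to $-1$. The BRST complex of $\Weyl_{d-1}$ is a Koszul complex with cohomology $\C$, so (1) follows.

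The proof needs only the Poincar\'e--Birkhoff--Witt (PBW) theorem, the standard identities of vertex algebras, and the construction of the localisation that appears in the statement. It uses no geometry, filtration or spectral sequence, and no prior result on W-algebras. The vanishing of the BRST cohomology in nonzero degrees \cite{KW04} and the inverse reduction embedding come out of the argument.

Several ingredients are borrowed. Section \ref{section:decomposition} is a chiral version of Liu's argument \cite[Section~3]{Liu26}, which is the closest earlier work. A similar change of variables occurs in \cite[Section~7.4]{Jui26}, where it is made after the decomposition theorem has been proved. Lemma \ref{lemma:taylor} is the classical algebraic Stone--von Neumann theorem, see \cite[Theorem~1.7.3]{FLM88}. Its use to decouple free fields goes back to Goddard and Schwimmer \cite{GS88}, and the description of modules over chiral differential operators in \cite{ACM11} is in the same spirit. For $\sl_2$, the reduction of modules obtained by inverse reduction is computed in \cite{FFR26}, with a spectral sequence. What we add is the observation that these tools, together with Lemma \ref{lemma:brst-localisation}, prove all of Theorem \ref{main}.

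\subsection{The $\sl_2$ example}

For $d=2$, the algebra $\s$ is spanned by $h$ and $e$. The free fields are
\[ \gamma=e\quad\text{and}\quad\beta=\tfrac12\NO{e^{-1}h}+\tfrac{k-6}{4}\,\partial(e^{-1}),\quad\text{so that}\quad h=2\NO{\gamma\beta}+\tfrac{k+2}{2}\,\gamma^{-1}\partial\gamma. \]
All the annihilation operators of this pair lower the degree, except $\beta_{(0)}$. Taylor's formula reduces $\V^k(\sl_2)[e^{-1}]$ to their common kernel. On this kernel $h_{(0)}=2e_{(-1)}\beta_{(0)}$, so a power of $e_{(-1)}$ moves any eigenvector of $h_{(0)}$ into the commutant. We never need a formula for $f$ or for a generator of the W-algebra.

\subsection{Organisation of the paper}

Section \ref{section:localisation} fixes the setting. In Section \ref{section:decomposition}, we construct the free fields and prove the tensor decomposition. In Section \ref{section:brst}, we identify the commutant with the W-algebra.

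\subsection{Notations and conventions}

We work over $\C$. We put $r\coloneqq d-1$. From now on, the indices $i,i'$ run over $\{2,\dots,r\}$, which is empty if $d=2$, and the indices $j,j'$ run over $\{1,\dots,r\}$. The Kronecker symbol is written $\delta_{a=b}$, and $\g$ carries the trace form.

\section{Vertex algebras and localisation} \label{section:localisation}

\subsection{Reminders on vertex algebras}

We write $1$ for the vacuum, $\partial$ for the translation operator, $\NO{ab}\coloneqq a_{(-1)}b$ and $\lb ab\coloneqq\sum_{n\geqslant0}\frac{\lambda^n}{n!}a_{(n)}b$. Two vectors \emph{commute} if their $\lambda$-bracket is zero, or equivalently if all their modes commute. Pairwise commuting vectors generate a subalgebra on which $\NO{ab}$ is commutative and associative, and there we write it $ab$. Besides skew-symmetry $\lb ba=-[a\,{}_{-\lambda-\partial}\,b]$, we use the following identities for even vectors \cite{Kac98}:
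\begin{align}
\lb a{\NO{bc}}&=\NO{\lb ab\,c}+\NO{b\,\lb ac}+\int_0^\lambda[\lb ab\,{}_\mu\,c]\,d\mu, \label{equation:wick}\\
\NO{(\NO{ab})c}-\NO{a(\NO{bc})}&=\sum_{n\geqslant0}\big(a_{(-n-2)}b_{(n)}c+b_{(-n-2)}a_{(n)}c\big), \label{equation:associativity}\\
(\NO{ab})_{(0)}&=\sum_{n\geqslant0}\big(a_{(-n-1)}b_{(n)}+b_{(-n-1)}a_{(n)}\big). \label{equation:zero-mode}
\end{align}

The \emph{Weyl vertex algebra} $\Weyl_r$ is freely generated by $\beta_j$ of degree $1$ and $\gamma_j$ of degree $0$, with the relations
\begin{equation} \label{equation:weyl}
\lb{\beta_j}{\gamma_{j'}}=\delta_{j=j'},\qquad\lb{\beta_j}{\beta_{j'}}=\lb{\gamma_j}{\gamma_{j'}}=0.
\end{equation}
In terms of modes, $[\beta_{j(m)},\gamma_{j'(n)}]=\delta_{j=j'}\delta_{m+n=-1}$. The space $\Weyl_r$ is free of rank one, on the vacuum, over the polynomial ring in the modes $\beta_{j(n)},\gamma_{j(n)}$ with $n<0$.

\subsection{Borisov's localisation}

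Let $U$ be a $\Z_{\geqslant0}$-graded vertex algebra. Its vectors of degree $0$ commute, so they form a commutative ring $U(0)$. The localisation is given by the following construction.

\begin{theorem}[{\cite[Proposition 2.3, Remark 2.4, Proposition 3.5]{Bor01}; see also \cite[Section 3]{ADS26}}] \label{theorem:borisov}
Let $e$ be in $U(0)$ and put $E\coloneqq e_{(-1)}$. The $\C[E^{\pm1}]$-module
\[ U[e^{-1}]\coloneqq\C[E^{\pm1}]\otimes_{\C[E]}U \]
has a graded vertex algebra structure for which $U\to U[e^{-1}]$ is a homomorphism and $e_{(-1)}$ acts as $E$. A homomorphism of graded vertex algebras $U\to U'$ that sends $e$ to a unit of $U'(0)$ extends uniquely to $U[e^{-1}]$.
\end{theorem}

The inverse of $e$ in degree $0$ is $u\coloneqq E^{-1}1$. For $y$ in $U[e^{-1}]$ and $g$ in $\C[e,u]$,
\begin{equation} \label{equation:leibniz}
\lb ye=g\quad\text{implies}\quad\lb yu=-gu^2.
\end{equation}
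Indeed, \eqref{equation:wick} gives $0=\lb y{\NO{eu}}=gu+E\lb yu$.

\begin{remark} \label{remark:commute}
If $v$ commutes with a set $S$ containing $e$, then it commutes with every vector obtained from $1$ by applying $E^{-1}$ and modes of elements of $S$. Indeed, for $n\geqslant0$ the mode $v_{(n)}$ commutes with these operators and kills $1$.
\end{remark}

\subsection{The localised affine vertex algebra}

Put $a_i\coloneqq x_{i+1,2}$ and $b_i\coloneqq x_{1,i+1}$, so that $H,e,a_i,b_i$ form a basis of $\s$. Up to skew-symmetry, their nonzero $\lambda$-brackets are
\[ \lb HH=\tfrac{d-1}{d}k\lambda,\qquad\lb He=e,\qquad\lb H{b_i}=b_i,\qquad\lb{b_i}{a_i}=e. \]
As in \cite{Jui26}, we grade $\V^k(\g)$ by giving \emph{degree} $1-m$ to each $y$ in $\g$ with $[H,y]=my$. This grading is nonnegative and $e$ has degree $0$. We set
\[ V\coloneqq\V^k(\g)[e^{-1}],\qquad A\coloneqq\V^k(\s)[e^{-1}],\qquad B\coloneqq\{v\in V\mid v\text{ commutes with }\s\}. \]
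The operator $E$ is injective on $\V^k(\g)$ by PBW. Hence $V=\bigcup_mE^{-m}\V^k(\g)$, and $A$ is the vertex subalgebra $\bigcup_mE^{-m}\V^k(\s)$. The space $B$ is a graded vertex subalgebra, and it commutes with $A$ by Remark \ref{remark:commute}.

We need one auxiliary grading. Since $[H_{(0)},E]=E$ and $[h_{(0)},E]=2E$, the derivations $H_{(0)}$ and $h_{(0)}$ are simultaneously diagonalisable on $V$, with integer eigenvalues. Define the \emph{weight} as the degree plus the eigenvalue of $H_{(0)}-\frac12h_{(0)}$. A mode $y_{(n)}$ changes weights by $w-n-1$ if $y$ has weight $w$. On $\g$ the weight is $1-\frac12\ad h$. So $e$ has weight $0$, the $a_i$ and $b_i$ have weight $\frac12$, and the other root vectors and the diagonal matrices have weight at least $1$. By PBW again:
\begin{equation} \label{equation:weights}
\text{the weights of $V$ lie in $\tfrac12\Z_{\geqslant0}$, and the weight $0$ subspace is $\C[e,u]$.}
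\end{equation}

\section{Decomposition theorem for the localised affine vertex algebra} \label{section:decomposition}

\subsection{Free fields in the localisation}

\begin{proposition} \label{proposition:free-fields}
There is a complex number $s$ such that the elements
\begin{gather*}
\gamma_1\coloneqq e,\qquad\gamma_i\coloneqq b_i,\qquad\beta_i\coloneqq-ua_i,\\
\beta_1\coloneqq\NO{uJ}+\tfrac s2\,\partial u,\quad\text{where}\quad J\coloneqq H-\textstyle\sum_i\NO{\gamma_i\beta_i},
\end{gather*}
of $A$ satisfy the relations \eqref{equation:weyl}. Moreover,
\begin{equation} \label{equation:inverse}
a_i=-e\beta_i\quad\text{and}\quad H=\textstyle\sum_j\NO{\gamma_j\beta_j}+(2+\tfrac s2)\,u\,\partial e.
\end{equation}
\end{proposition}

\begin{proof}
The $\gamma_j$ commute with each other and with $u$. By \eqref{equation:leibniz}, the vectors $e,u,a_i$ commute pairwise. Hence the $\beta_i$ commute with each other and with $e$ and $u$, and $a_i=-e\beta_i$. Also $\lb Hu=-u$, so \eqref{equation:wick} gives
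\[ \lb{\gamma_{i'}}{\beta_i}=-\delta_{i=i'}\,ue=-\delta_{i=i'},\qquad\lb H{\beta_i}=-\beta_i,\qquad\lb H{\gamma_i}=\gamma_i. \]
By \eqref{equation:wick}, the sum $\sum_i\NO{\gamma_i\beta_i}$ has the same brackets as $H$ with each $\beta_i$ and $\gamma_i$, and it commutes with $e$ and $u$. Therefore $J$ commutes with the $\beta_i$ and $\gamma_i$, and
\[ \lb eJ=-e,\qquad\lb uJ=u. \]
It follows that $\beta\coloneqq\NO{uJ}$ commutes with the $\beta_i$ and $\gamma_i$, that $\lb\beta e=1$, and that $\lb\beta u=-u^2$. So all the relations \eqref{equation:weyl} hold for any $s$, except possibly $\lb{\beta_1}{\beta_1}=0$.

The vector $\beta$ has weight $1$ and $H_{(0)}$-eigenvalue $-1$. By \eqref{equation:weights}, we have $\beta_{(n)}\beta=0$ for $n\geqslant2$, and $\beta_{(1)}\beta=su^2$ for some number $s$. Skew-symmetry forces $\beta_{(0)}\beta=\frac12\partial(su^2)$. Thus
\[ \lb\beta\beta=\tfrac s2(2\lambda+\partial)u^2,\quad\text{while}\quad\lb\beta{\partial u}+\lb{\partial u}\beta=-(\lambda+\partial)u^2-\lambda u^2. \]
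With this value of $s$, we get $\lb{\beta_1}{\beta_1}=0$.

Finally, \eqref{equation:associativity} applied to $e,u,J$ gives $J-\NO{e\beta}=u\,\partial e-e\,\partial u$. Since $e\,\partial u=-u\,\partial e$, we obtain $J=\NO{\gamma_1\beta_1}+(2+\frac s2)\,u\,\partial e$.
\end{proof}

The $\beta_j$ have degree $1$ and the $\gamma_j$ have degree $0$. By Theorem \ref{theorem:borisov}, they define a homomorphism of graded vertex algebras
\[ \iota\colon\Weyl_r[\gamma_1^{-1}]\longrightarrow A. \]
Its image is stable under $E^{-1}$ and contains $\s$ by \eqref{equation:inverse}, so $\iota$ is surjective. By Remark \ref{remark:commute}, $B$ is therefore the set of vectors that commute with all the $\beta_j$ and $\gamma_j$.

\begin{remark}
The proof does not use the value of $s$. Computing $\lb HH$ from \eqref{equation:inverse} gives $s=\frac{(d-1)(k+d)}{d}-4$. For $d=2$, the resulting coefficient in $\beta_1$ differs from the one printed in \cite[Section~7.4]{Jui26}.
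\end{remark}

\subsection{Taylor's formula}

\begin{lemma} \label{lemma:taylor}
Let $p_\alpha,q_\alpha$ be operators on a vector space $M$, indexed by any set, such that
\[ [p_\alpha,q_{\alpha'}]=\delta_{\alpha=\alpha'}\quad\text{and}\quad[p_\alpha,p_{\alpha'}]=[q_\alpha,q_{\alpha'}]=0. \]
Assume that each vector is killed by all but finitely many monomials in the $p_\alpha$, and put $\Omega\coloneqq\bigcap_\alpha\ker p_\alpha$. Then the action map $\C[q_\alpha]_\alpha\otimes\Omega\to M$ is bijective.
\end{lemma}

\begin{proof}
With finitely supported multi-indices $\mathbf m$, define
\[ \pi\coloneqq\sum_{\mathbf m}\frac{(-1)^{|\mathbf m|}}{\mathbf m!}q^{\mathbf m}p^{\mathbf m}. \]
The sum is finite on each vector, and $\pi$ is the identity on $\Omega$. The sums $p_\alpha\pi$ and $\pi q_\alpha$ telescope to zero. Hence $\pi(M)\subseteq\Omega$, and $\pi p^{\mathbf m}q^{\mathbf n}v=\delta_{\mathbf m=\mathbf n}\,\mathbf m!\,v$ for $v$ in $\Omega$. The binomial formula shows that $\sum_{\mathbf m}\frac1{\mathbf m!}q^{\mathbf m}\pi p^{\mathbf m}$ is the identity of $M$. So the inverse of the action map is $v\mapsto\sum_{\mathbf m}\frac1{\mathbf m!}q^{\mathbf m}\otimes\pi p^{\mathbf m}v$.
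\end{proof}

\subsection{Splitting off the free fields}

Since $A$ and $B$ commute, $a\otimes v\mapsto\NO{av}$ is a homomorphism of graded vertex algebras $A\otimes B\to V$.

\begin{theorem} \label{theorem:decomposition}
The homomorphisms $\iota\colon\Weyl_r[\gamma_1^{-1}]\to A$ and $A\otimes B\to V$ are isomorphisms.
\end{theorem}

\begin{proof}
Take for $(p_\alpha,q_\alpha)$ all the pairs
\[ (\beta_{j(n)},\gamma_{j(-n-1)})\quad\text{and}\quad(-\gamma_{j(n)},\beta_{j(-n-1)}),\quad\text{with }n\geqslant0, \]
except the single pair $(\beta_{1(0)},E)$. The vectors $\gamma_1$ and $\beta_1$ have weights $0$ and $1$, and the other free fields have weight $\frac12$. So each $p_\alpha$ lowers the weight by at least $\frac12$, and only finitely many lower it by a given amount. By \eqref{equation:weights}, Lemma \ref{lemma:taylor} applies and gives $V=\C[q_\alpha]_\alpha\otimes\Omega$.

The operators $E^{\pm1}$ and $\beta_{1(0)}$ commute with the $p_\alpha$, so they preserve $\Omega$. The vectors of $\Omega$ commute with $e$, hence with $u\,\partial e=E^{-1}e_{(-2)}1$ by Remark \ref{remark:commute}. So \eqref{equation:inverse} and \eqref{equation:zero-mode} give
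\[ H_{(0)}=E\,\beta_{1(0)}\quad\text{on }\Omega. \]
In particular $\Omega$ is stable under $H_{(0)}$, and it is the direct sum of its eigenspaces $\Omega_m$ for $m$ in $\Z$. We have $\Omega_m=E^m\Omega_0$ because $[H_{(0)},E]=E$, and $\Omega_0=\Omega\cap\ker\beta_{1(0)}=B$. Therefore the action map
\[ R\otimes B\longrightarrow V,\quad\text{where}\quad R\coloneqq\C[q_\alpha]_\alpha[E^{\pm1}], \]
is bijective.

Now $\Weyl_r[\gamma_1^{-1}]$ is the free $R$-module on the vacuum. The composite
\[ \Weyl_r[\gamma_1^{-1}]\otimes B\longrightarrow A\otimes B\longrightarrow V \]
is $R$-linear and sends $1\otimes v$ to $v$, so it is this action map. As the first arrow is surjective, both arrows are bijective.
\end{proof}

\section{Chiral Hamiltonian reduction and the commutant} \label{section:brst}

\subsection{The BRST complex}

Let $\F$ be the vertex superalgebra freely generated by odd vectors $\phi_j$ and $\phi_j^*$, whose only nonzero brackets are $\lb{\phi_j}{\phi_j^*}=\lb{\phi_j^*}{\phi_j}=1$. We give $\phi_j$ degree $0$ and cohomological degree $-1$, and we give $\phi_j^*$ degree $1$ and cohomological degree $1$.

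Let $U$ be a $\Z_{\geqslant0}$-graded vertex algebra with chosen vectors $\gamma_1,\dots,\gamma_r$ of degree $0$. Its \emph{BRST complex} is $\Cpx(U)\coloneqq U\otimes\F$, with the differential
\[ D\coloneqq\Big(\sum_j\widetilde\gamma_j\otimes\phi_j^*\Big)_{(0)},\quad\text{where}\quad\widetilde\gamma_j\coloneqq\gamma_j+\delta_{j=1}1. \]
It is an odd derivation of square zero which preserves the degree. So $\Hgy(\Cpx(U))$ is a graded vertex superalgebra, and the supercommutator $[D,y_{(n)}]$ equals $(Dy)_{(n)}$. From the definition,
\begin{equation} \label{equation:differential}
D\gamma_j=0,\qquad D\phi_j=\widetilde\gamma_j,\qquad D\phi_j^*=0.
\end{equation}

In $\V^k(\g)$, the $\gamma_j=x_{1,j+1}$ form a basis of the positive part of the even good grading defined by $\ad H$. This subalgebra is Abelian, and $\operatorname{trace}(f\gamma_j)=\delta_{j=1}$. Hence $\Cpx(\V^k(\g))$ is the complex of \cite{KRW03} and \cite[Sections 6 and 7]{Jui26}, and by definition $\W^k(\g,f)=\Hgy^0(\Cpx(\V^k(\g)))$.

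\subsection{Two homotopies}

\begin{lemma} \label{lemma:brst-localisation}
For any $U$ as above, $\Cpx(U)\to\Cpx(U[\gamma_1^{-1}])$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $E\coloneqq\gamma_{1(-1)}$. By \eqref{equation:differential}, we have $[D,E]=0$ and $[D,\phi_{1(-1)}]=E+1$. So $\Cpx(U)$ is a complex of $\C[E]$-modules, and $E$ acts as $-1$ on its cohomology. By Theorem \ref{theorem:borisov}, $\Cpx(U[\gamma_1^{-1}])$ is the localisation of this complex at $E$. Localisation of $\C[E]$-modules is exact, and it does not change a module on which $E$ is already invertible.
\end{proof}

\begin{lemma} \label{lemma:brst-weyl}
The cohomology of $\Cpx(\Weyl_r)$ is one-dimensional, spanned by the class of the vacuum.
\end{lemma}

\begin{proof}
Acting on the vacuum identifies $\Cpx(\Weyl_r)$ with the free supercommutative algebra on the modes $\widetilde\gamma_{j(n)}$, $\beta_{j(n)}$, $\phi_{j(n)}$, $\phi^*_{j(n)}$ with $n<0$. Besides \eqref{equation:differential}, we have $D\beta_j=-\phi_j^*$. So $D$ is the odd derivation of this algebra given by
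\[ \phi_{j(n)}\longmapsto\widetilde\gamma_{j(n)}\longmapsto0,\qquad\beta_{j(n)}\longmapsto-\phi^*_{j(n)}\longmapsto0. \]
Let $D'$ be the odd derivation given by
\[ \widetilde\gamma_{j(n)}\longmapsto\phi_{j(n)}\longmapsto0,\qquad\phi^*_{j(n)}\longmapsto-\beta_{j(n)}\longmapsto0. \]
The derivation $[D,D']$ fixes each generator, so it multiplies each monomial by its length. Since $D$ preserves the length, only the constants contribute to the cohomology.
\end{proof}

\subsection{The commutant is the W-algebra}

\begin{theorem} \label{theorem:commutant}
The cohomologies of $\Cpx(V)$ and $\Cpx(\V^k(\g))$ are concentrated in cohomological degree $0$. The map $v\mapsto[v\otimes1]$ and the localisation map are isomorphisms of graded vertex algebras
\[ B\overset{\sim}{\longrightarrow}\Hgy^0(\Cpx(V))\overset{\sim}{\longleftarrow}\W^k(\g,f). \]
\end{theorem}

\begin{proof}
Give $B$ the zero differential, and consider the homomorphisms of differential graded vertex superalgebras
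\[ B\longrightarrow\Cpx(\Weyl_r)\otimes B=\Cpx(\Weyl_r\otimes B)\longrightarrow\Cpx(V)\longleftarrow\Cpx(\V^k(\g)). \]
The first one, $v\mapsto1\otimes v$, is a quasi-isomorphism by Lemma \ref{lemma:brst-weyl}. By Theorem \ref{theorem:decomposition}, $V$ is the localisation of $\Weyl_r\otimes B$ at $\gamma_1$. By definition, it is also the localisation of $\V^k(\g)$ at $\gamma_1$, and the vectors $\gamma_j$ of the two algebras have the same images in $V$. So the other two arrows are quasi-isomorphisms by Lemma \ref{lemma:brst-localisation}.
\end{proof}

This completes the proof of Theorem \ref{main}. Restricting the inverse of the decomposition to $\V^k(\g)$ gives, at every level, the inverse reduction
\[ \V^k(\g)\lhook\joinrel\longrightarrow\Weyl_{d-1}[\gamma_1^{-1}]\otimes\W^k(\g,f). \]

\begin{remark}
Type A enters only through the choice of $H$, $a_i$ and $b_i$. Let $\g$ be any simple Lie algebra, and let $(e,h,f)$ be the triple of the highest root. By \cite[Lemmas 2.2 and 2.3]{Liu26}, with $e$ and $f$ exchanged, the $1$-eigenspace of $\ad h$ has a basis of root vectors $a_i,b_i$ whose only nonzero brackets are $[b_i,a_i]=e$. There is also a Cartan element $H$ with integer eigenvalues such that $[H,e]=e$. Write $[H,b_i]=n_ib_i$, so that $\lb H{\beta_i}=-n_i\beta_i$.

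Use the weight in place of the degree, which is allowed because \cite{ADS26} localises $\mathbf Q_{\geqslant0}$-graded vertex algebras. Replace $\NO{\gamma_i\beta_i}$ by $n_i\NO{\gamma_i\beta_i}$ in $J$ and in \eqref{equation:inverse}. The same proofs then give Theorem \ref{main} for $\s$ spanned by $H,e,a_i,b_i$, with the W-algebra defined by the BRST complex of the Abelian subalgebra spanned by $e$ and the $b_i$. For the comparison of this definition with that of \cite{KRW03}, see \cite{GJ25}.
\end{remark}

\end{document}
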